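\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\SD}{\mathcal S_D}
\newcommand{\ii}{\mathrm i}
\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Royden's theorem for the polynomial shift locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in degree $D\geq3$, the complex structure of the shift locus $\SD$ determines the dynamics of each of its points. Every biholomorphic automorphism of the universal cover of $\SD$ sends each polynomial to an affinely conjugate one. This is the counterpart of Royden's theorem on the automorphisms of Teichm\"uller space. We also show that $\SD$ carries a unique complete K\"ahler--Einstein metric. For $D\geq3$, the germ of this metric at a polynomial determines the polynomial, up to affine conjugacy and complex conjugation. In these degrees the universal cover is neither a product nor a Teichm\"uller space, and it covers no quasi-projective manifold.
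\end{abstract}

\maketitle

\section{Introduction}

Let $D\geq2$, and let $\mathrm{Poly}_D\cong\C^{D-1}$ be the space of monic centered polynomials of degree $D$. The polynomials with no bounded critical orbit form a domain $\SD\subset\mathrm{Poly}_D$, the \emph{shift locus}. Two points of $\SD$ are affinely conjugate exactly when they differ by one of the \emph{rotations}
\[
(R_\zeta f)(z):=\zeta f(z/\zeta),\qquad \zeta^{D-1}=1 .
\]
The quotient of $\SD$ by the rotations is the shift locus in moduli space.

Douady and Hubbard \cite{DH} proved that $\mathcal S_2$ is a punctured disk. Its universal cover is therefore homogeneous, and its hyperbolic metric looks the same near every polynomial. For $D\geq3$, much is known about the topology and combinatorics of $\SD$; see \cite{BDK,BH1,BH2,Cal,DP,Gol,Kiwi}. A metric theory was begun by He and Nie \cite{HN}. They built a path metric out of escape rates and twist parameters, and found the DeMarco--Pilgrim space $\mathbb P\mathcal{ST}_D^*$ in its boundary.

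Their metric is constructed from the dynamics. In this paper we ask the converse question: how much of the dynamics can be read from the geometry that $\SD$ has simply as a complex manifold? For $D\geq3$ we show that all of it can.

\subsection*{Automorphisms of the universal cover}

Let $\pi\colon\widetilde{\mathcal S}_D\to\SD$ be the universal cover. The \emph{modular group} $\mathrm{Mod}_D$ consists of all lifts of rotations to $\widetilde{\mathcal S}_D$. It is an extension of $\Z/(D-1)\Z$ by $\pi_1(\SD)$, and its orbits correspond to affine conjugacy classes.

\begin{theorem}\label{thm:main}
Let $D\geq3$. For every biholomorphism $F\colon\widetilde{\mathcal S}_D\to\widetilde{\mathcal S}_D$ there is a rotation $R_\zeta$ with $\pi\circ F=R_\zeta\circ\pi$. That is,
\[
\operatorname{Aut}(\widetilde{\mathcal S}_D)=\mathrm{Mod}_D .
\]
In particular, the rotations are the only holomorphic covering maps $\SD\to\SD$.
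\end{theorem}

Thus the shift locus in moduli space is recovered from the abstract complex manifold $\widetilde{\mathcal S}_D$ as the quotient by its automorphism group. The critical heights, the multipliers and the projection to $\mathbb P\mathcal{ST}_D^*$ are all biholomorphic invariants of a point of $\widetilde{\mathcal S}_D$.

The proof has two stages. The escape rate of each critical point is locally the real part of a holomorphic function. The level sets of these $D-1$ functions form a singular web on $\SD$, which we call the \emph{critical web}. In the first stage we show that $F$ preserves this web; see Proposition \ref{prop:web}. Near almost every boundary point of a typical wringing disk, $\widetilde{\mathcal S}_D$ looks like a polydisk, and the web looks like the coordinate web. We cannot control where $F$ sends this region. However, a Schwarz lemma (Proposition \ref{prop:schwarz}) and a uniform non-degeneracy estimate (Proposition \ref{prop:nondeg}) force the pullback of the web by $F$ to look like the coordinate web as well. The Lusin--Privalov theorem then carries the agreement of the two webs from the boundary to the interior.

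In the second stage we read the polynomial from the web. Two of its foliations become tangent when one critical point is mapped to another. By lowering one critical value until this happens, we detect the external angles of the other critical points; see Lemma \ref{lem:descent}. When the escape rates are all equal, these angles and the common escape rate determine the polynomial.

\subsection*{The K\"ahler--Einstein metric}

We next show that the shift locus has a canonical Riemannian metric.

\begin{proposition}\label{prop:KE}
For every $D\geq2$, the domain $\SD$ is complete Kobayashi hyperbolic, and it carries a unique complete K\"ahler metric $\mathbf g_D$ with $\operatorname{Ric}(\mathbf g_D)=-\mathbf g_D$.
\end{proposition}

By uniqueness, $\mathbf g_D$ is preserved by the rotations and by complex conjugation $f\mapsto\bar f$ of the coefficients. Our second main result says that for $D\geq3$ it has no other symmetries, even locally.

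\begin{theorem}\label{thm:local}
Let $D\geq3$. Every Riemannian isometry between connected open subsets of $(\SD,\mathbf g_D)$ is the restriction of a map $f\mapsto R_\zeta f$ or $f\mapsto R_\zeta\bar f$. Consequently, the germs of $\mathbf g_D$ at $f_1$ and $f_2$ are isometric if and only if $f_2$ is affinely conjugate to $f_1$ or to $\bar f_1$.
\end{theorem}

Both theorems fail for $D=2$.

\subsection*{Comparison with Teichm\"uller space}

In Sullivan's dictionary the shift locus corresponds to Schottky space, whose universal cover is a Teichm\"uller space. Theorem \ref{thm:main} shows that the two covers are rigid in the same way. It also shows that they are different complex manifolds.

\begin{corollary}\label{cor:new}
Let $D\geq3$. Then $\widetilde{\mathcal S}_D$ is not homogeneous, and it is not the universal cover of a compact or quasi-projective complex manifold. In particular, it is not biholomorphic to the Teichm\"uller space of any surface of finite type.
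\end{corollary}

We also prove that $\widetilde{\mathcal S}_D$ is not a product; see Proposition \ref{prop:irred}.

\subsection*{Related work}

Royden \cite{Roy} proved that every automorphism of the Teichm\"uller space of a closed surface of genus at least two is induced by a mapping class. Earle--Kra \cite{EK} treated punctured surfaces, and Masur--Wolf \cite{MW} and Farb--Weinberger \cite{FW} studied the isometries of other metrics. Royden's proof identifies the Kobayashi metric with the Teichm\"uller metric and then examines its unit spheres. We have no such formula for the Kobayashi metric of $\SD$, and we do not treat Kobayashi isometries that are not assumed holomorphic. Our first stage is closer to the scaling method \cite{Pin} and to the Remmert--Stein argument for proper maps of product domains \cite{RS}. Proposition \ref{prop:KE} adapts the construction of Cheng--Yau \cite{CY}. For bounded pseudoconvex domains, completeness of the resulting metric is due to Mok--Yau \cite{MY}.

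In complex dynamics, McMullen--Sullivan \cite{MS} showed that each structurally stable class in the shift locus is uniformized by a polydisk; see also \cite{DP}. So the rigidity proved here comes from the way these classes fit together. Metrics of Weil--Petersson type on hyperbolic components were constructed by McMullen \cite{McM} and He--Nie \cite{HN0}. The closest rigidity statement we know is the theorem of Luo \cite{Luo} that the boundary of the Mandelbrot set has no non-trivial local conformal symmetry. Luo's maps are defined on a neighborhood of a boundary point. Ours are not assumed to extend to the boundary, or to normalize the deck group.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} collects known results. In Section \ref{sec:norm} we compare the Kobayashi norm with a semi-norm defined by the critical heights. Section \ref{sec:web} establishes the invariance of the critical web. In Section \ref{sec:aut} we prove Theorem \ref{thm:main} and Corollary \ref{cor:new}. Section \ref{sec:KE} contains the proofs of Proposition \ref{prop:KE} and Theorem \ref{thm:local}.

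\subsection*{Notation}

We write $n:=D-1$, $X:=\widetilde{\mathcal S}_D$ and $\ii:=\sqrt{-1}$. Functions and tensors on $\SD$ keep their names when pulled back to $X$. The \emph{right} half-plane $\HH$ carries the metric $|dw|/\Re w$. The unit disk $\DD$ carries the metric $\lambda(z)|dz|$, where $\lambda(z):=2/(1-|z|^2)$. On a polydisk we use the norm $\|v\|_{\DD^n}:=\max_j\lambda(z_j)|v_j|$, and $B(z,R)$ denotes a ball for the resulting distance. We write $\alpha\parallel\beta$ when two non-zero tensors at a point are proportional.

\section{Preliminaries}\label{sec:prelim}

Section \ref{sec:poly} recalls the facts about polynomials that we use. Section \ref{sec:cx} recalls those from complex analysis.

\subsection{Polynomial dynamics}\label{sec:poly}

\subsubsection{Critical heights}

The function $G(f,z)=G_f(z):=\lim_k D^{-k}\log^+|f^k(z)|$ is continuous on $\mathrm{Poly}_D\times\C$ and pluriharmonic where it is positive. It satisfies $G_f\circ f=DG_f$. We call $G_f(z)$ the \emph{height} of $z$, and we let $h_1(f)\geq\dots\geq h_n(f)$ be the heights of the critical points, counted with multiplicity. These functions are continuous and $h_1$ is proper \cite{BH1}. Hence
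\begin{equation}\label{eq:compact}
\{a\leq h_n\leq h_1\leq b\}\ \text{ is a compact subset of }\SD\text{ whenever }0<a\leq b.
\end{equation}
Set
\[
H:=h_1+\dots+h_n,\qquad P:=h_1\cdots h_n .
\]
The \emph{discriminant locus} is the hypersurface of polynomials with a multiple critical point. On $\SD$ the function $H$ is continuous, and pluriharmonic off this locus. So it is pluriharmonic on all of $\SD$. Polynomials in $\SD$ are hyperbolic, and their basins of infinity have full area.

\subsubsection{Wringing}

For $f\in\SD$, the wring deformation of Branner--Hubbard \cite{BH1} is a holomorphic map $\HH\to\SD$, $\tau\mapsto\tau\cdot f$, with $1\cdot f=f$. Along it the critical points move holomorphically, and their heights are multiplied by $\Re\tau$; see also \cite[Section 5.1]{DP}. We denote its derivative at $\tau=1$ by $\xi_f$, and we call its lifts to $X$ \emph{wringing disks}.

\subsubsection{Critical B\"ottcher coordinates}

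The B\"ottcher map $\varphi_f(z)=z+O(1/z)$ is a conformal isomorphism $\{G_f>h_1(f)\}\to\{|z|>e^{h_1(f)}\}$. It conjugates $f$ to $z^D$, satisfies $\log|\varphi_f|=G_f$, and depends holomorphically on $f$.

A \emph{marked} polynomial is a polynomial together with an ordering $c_1,\dots,c_n$ of its critical points. We then write $g_i:=G_f(c_i)$. Marked polynomials form a manifold isomorphic to $\C^n$. For $N\geq1$, let $\SD^\times(N)$ be the set of marked polynomials with $D^Ng_i>g_j>0$ for all $i,j$. Put
\[
\mathcal W(N):=\{\Phi\in\C^n:\ |\Phi_i|^{D^N}>|\Phi_j|>1\text{ for all }i,j\}.
\]

\begin{proposition}[{\cite[Section 2.3]{DP}}]\label{prop:Phi}
The map $\Phi_N\colon\SD^\times(N)\to\mathcal W(N)$ with coordinates $\Phi_{N,i}:=\varphi_f(f^N(c_i))$ is holomorphic, proper and open. In particular, its fibers are finite.
\end{proposition}

\subsubsection{Critical portraits}

Let $c$ be a simple critical point of maximal height $h=h_1(f)$. Define
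\[
\Theta_f(c):=\{\vartheta\in\R:\ \varphi_f^{-1}(e^{\rho+\ii\vartheta})\to c\text{ as }\rho\downarrow h\}.
\]
The part of the external ray above $f(c)$ has exactly two preimages that end at $c$. Thus $\Theta_f(c)$ is a union of exactly two cosets of $2\pi\Z$, and
\begin{equation}\label{eq:angle}
D\vartheta\equiv\arg\varphi_f(f(c))\pmod{2\pi}\qquad\text{for }\vartheta\in\Theta_f(c).
\end{equation}

\begin{proposition}[Goldberg \cite{Gol}; see also \cite{Kiwi}]\label{prop:portrait}
A polynomial $f\in\SD$ whose critical points are simple and all have the same height $h$ is determined by $h$ and the collection of sets $\Theta_f(c)$.
\end{proposition}

\subsection{Complex analysis}\label{sec:cx}

The Kobayashi norm of a tangent vector $v$ to a complex manifold $Y$ is
\[
\|v\|_K:=\inf\{2/r:\ r>0,\ \alpha\colon\DD\to Y\text{ holomorphic},\ \alpha'(0)=rv\}.
\]
It is upper semicontinuous, and its integrated form is the Kobayashi pseudo-distance. Holomorphic maps do not increase it, and holomorphic coverings preserve it. On $\DD^n$ it equals $\|\cdot\|_{\DD^n}$.

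We use two classical theorems on boundary values; see \cite{CL}. By \emph{Fatou's theorem}, a positive harmonic function on $\HH$ has a finite non-tangential limit at almost every boundary point. By the \emph{Lusin--Privalov theorem}, a meromorphic function on $\HH$ vanishes identically if it has non-tangential limit $0$ on a set of positive measure.

\section{The height norm}\label{sec:norm}

In Section \ref{sec:covectors} we define the critical web and an associated semi-norm, which we bound by the Kobayashi norm. In Section \ref{sec:surgery} we use surgery to find the singularities of the web. Section \ref{sec:nondeg} gives a uniform bound in the opposite direction.

\subsection{Critical covectors and a Schwarz lemma}\label{sec:covectors}

For a critical point $c$ of $f\in\SD$, define the \emph{critical covector}
\[
\omega_c:=2\,\partial_fG(f,z)\big|_{z=c}\in T^*_f\SD ,
\]
where $\partial_f$ is the complex-linear part of the derivative in $f$. It depends holomorphically on $(f,c)$. For a marked polynomial we write $\omega_i:=\omega_{c_i}$.

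The functional equation gives $\partial_zG_f(c)=0$. Consider a holomorphic family in which $c$ moves holomorphically. Then the height of $c$ is locally the real part of a holomorphic function $w$ with values in $\HH$, and $\omega_c$ pulls back to $dw$. In particular,
\begin{equation}\label{eq:xi}
\omega_c(\xi_f)=G_f(c)>0,\qquad \|\xi_f\|_K\leq1 .
\end{equation}
Differentiating the identity $G(f,f^k(z))=D^kG(f,z)$ in $f$ shows that
\begin{equation}\label{eq:chain}
\omega_{c'}=D^k\omega_c\qquad\text{if $c$ and $c'=f^k(c)$ are both critical.}
\end{equation}

Taking the product over the critical points with multiplicity, set
\[
Q(v):=\prod_c\omega_c(v),\qquad \|v\|_h:=\max_c\frac{|\omega_c(v)|}{G_f(c)} .
\]
Then $Q$ is a holomorphic symmetric $n$-differential on $\SD$, and it is nowhere zero by \eqref{eq:xi}. The hyperplanes on which it vanishes form the \emph{critical web}. The \emph{height norm} $\|\cdot\|_h$ is a continuous semi-norm.

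The functions $\log h_i$ are $1$-Lipschitz for the length defined by $\|\cdot\|_h$. This is clear along paths that avoid the discriminant locus, and it follows for other paths by approximation.

\begin{proposition}\label{prop:schwarz}
For every tangent vector $v$ to $\SD$, we have $\|v\|_h\leq\|v\|_K$.
\end{proposition}

\begin{proof}
The critical points need not be single-valued on a holomorphic disk, so we use the method of Ahlfors \cite{Ahl}. Let $\alpha\colon\DD\to\SD$ be holomorphic. After replacing $\alpha(z)$ by $\alpha(rz)$ with $r<1$ close to $1$, we may assume that
\[
u:=\log^+\bigl(\|\alpha'\|_h/\lambda\bigr)
\]
has compact support in $\DD$. This function is continuous.

Outside a discrete set, the critical points of $\alpha(z)$ locally move holomorphically. There $u=\max_i\log^+(\lambda_i/\lambda)$, where $\lambda_i=|w_i'|/\Re w_i$ and each $w_i$ is holomorphic with values in $\HH$. Where $\lambda_i>\lambda$, we have $\Delta\log(\lambda_i/\lambda)=\lambda_i^2-\lambda^2>0$. So $u$ is subharmonic outside a discrete set, and by continuity it is subharmonic on $\DD$. Therefore $u=0$, and $\|\alpha'(0)\|_h\leq2$.
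\end{proof}

\subsection{Surgery and regular polynomials}\label{sec:surgery}

We use the following standard quasiconformal surgery. Let $f\in\SD$. Let $U$ be a Jordan domain with no critical value on its boundary, such that $\sup_UG_f<D\inf_UG_f$. Let $U'$ be a union of components of $f^{-1}(U)$. Let $\chi_\tau$ be quasiconformal homeomorphisms of $\C$, equal to the identity outside $U$, whose Beltrami coefficients depend holomorphically on $\tau$. Define a quasiregular map by
\[
S_\tau:=\chi_\tau\circ f\ \text{ on }U',\qquad S_\tau:=f\ \text{ elsewhere.}
\]

\begin{lemma}\label{lem:surgery}
There are quasiconformal maps $\sigma_\tau(z)=z+O(1/z)$, holomorphic in $\tau$ and conformal on $\{G_f>\sup_{U'}G_f\}$, such that $f_\tau:=\sigma_\tau\circ S_\tau\circ\sigma_\tau^{-1}$ is a holomorphic family in $\SD$. Its critical points are the images under $\sigma_\tau$ of those of $f$, and $f_\tau=f$ when $\chi_\tau$ is the identity. Moreover,
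\[
G_{f_\tau}(\sigma_\tau(z))=
\begin{cases}
D^{-k}G_f(\chi_\tau(f^k(z)))&\text{if }f^{k-1}(z)\in U'\text{ for some }k\geq1,\\
G_f(z)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The sets $U$ and $f^{-k}(U')$, $k\geq0$, lie at different heights, so they are pairwise disjoint. On $f^{-k}(U')$, let $\mu_\tau$ be the pullback by $f^{k+1}$ of the Beltrami coefficient of $\chi_\tau$. Let $\mu_\tau=0$ elsewhere. Then $\mu_\tau$ is $S_\tau$-invariant, compactly supported and holomorphic in $\tau$. Let $\sigma_\tau$ be the normalized solution of the Beltrami equation. It is holomorphic in $\tau$ by \cite{AB}.

Now $f_\tau$ is a monic centered polynomial of degree $D$. We have $f_\tau(\sigma_\tau(z))=\sigma_\tau(f(z))$ for large $z$, so Lagrange interpolation shows that $f_\tau$ is holomorphic in $\tau$. Finally, $G_{f_\tau}(\sigma_\tau(z))=\lim_k D^{-k}\log^+|S_\tau^k(z)|$. This gives the formula for the heights, and shows that $f_\tau\in\SD$.
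\end{proof}

If $U$ is a disk of center $p$ and radius $r$ in some conformal coordinate, we can move its center with the family
\begin{equation}\label{eq:push}
\chi_\tau(p+u):=p+u+\tau(r-|u|),\qquad |u|\leq r,\quad\tau\in\DD .
\end{equation}

\begin{definition}
A critical point $c$ is \emph{free} if no point $f^k(c)$ with $k\geq1$ is critical. A polynomial in $\SD$ is \emph{regular} if its critical points are all simple and free. We denote by $X^{\reg}$ the set of points of $X$ above regular polynomials.
\end{definition}

\begin{lemma}\label{lem:indep}
The covectors of the distinct free critical points of $f\in\SD$ are linearly independent. Consequently:
\begin{enumerate}
\item $\omega_c\parallel\omega_{c'}$ if and only if the orbits of $c$ and $c'$ have the same last critical point, and in that case $G_f(c)/G_f(c')\in D^{\Z}$;
\item $f$ is regular if and only if $\omega_1,\dots,\omega_n$ are linearly independent.
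\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be free and let $p=f(c)$. Near $p$ we have $G_f=D^{-k}\log|\varphi_f\circ f^k|$ for large $k$, and $(f^k)'(p)\neq0$. Hence $\partial_zG_f(p)\neq0$.

Let $U$ be a disk of small radius $r$ about $p$, and let $U'$ be the component of $f^{-1}(U)$ containing $c$. The orbits of the other free critical points are closed sets that do not contain $c$, so we may assume that they miss $U'$. Apply Lemma \ref{lem:surgery} with \eqref{eq:push}. The height of $c$ becomes $G_f(p+\tau r)/D$, and the heights of the other free critical points do not change. So $\omega_c$ is non-zero on the tangent vector at $\tau=0$, while the covectors of the other free critical points vanish on it. This proves independence. Statements (1) and (2) now follow from \eqref{eq:chain}.
\end{proof}

A small perturbation of $z^D+a\in\SD$ with simple critical points is regular. By (2), $X^{\reg}$ is therefore the complement of a proper analytic subset. Near a point of $X^{\reg}$, the heights $g_i$ are the real parts of holomorphic coordinates. Set
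\[
\mathcal W^\circ(N):=\{\Phi\in\mathcal W(N):\ \Phi_i^{D^l}\neq\Phi_j\text{ for }i\neq j\text{ and }0\leq l<N\}.
\]

\begin{corollary}\label{cor:cover}
Every polynomial in $\Phi_N^{-1}(\mathcal W^\circ(N))$ is regular, and $\Phi_N$ is a covering map over $\mathcal W^\circ(N)$.
\end{corollary}

\begin{proof}
A relation $f^l(c_i)=c_j$ in $\SD^\times(N)$ forces $l<N$ and $\Phi_{N,i}^{D^l}=\Phi_{N,j}$. This gives regularity. Since $d\log\Phi_{N,i}=D^N\omega_i$, the proper map $\Phi_N$ is a local biholomorphism over $\mathcal W^\circ(N)$.
\end{proof}

\subsection{Uniform non-degeneracy}\label{sec:nondeg}

At a regular marked polynomial, define tangent vectors $e_1,\dots,e_n$ by $\omega_i(e_j)=\delta_{ij}g_i$. The next proposition is the main result of this section. It requires no lower bound on the critical heights or on their ratios.

\begin{proposition}\label{prop:nondeg}
For every $M>0$ there is $C=C(D,M)$ with the following property. Each $f\in\SD$ with $h_1(f)<M$ can be joined, by a piecewise smooth path of Kobayashi length at most $C$, to a regular polynomial at which $\|e_i\|_K\leq C$ for all $i$.
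\end{proposition}

Say that $f$ is \emph{adapted to $s$} if $h_1(f)<s$ and the orbits of $c_1,\dots,c_n$ meet the annulus $\mathcal A:=\{s<G_f<Ds\}$ in $n$ distinct points $p_i=f^{k_i}(c_i)$. Such a polynomial is regular. We use $\log\varphi_f$ to identify $\mathcal A$ with the flat cylinder $\{s<\Re u<Ds\}/2\pi\ii\Z$.

Let $U\Subset\mathcal A$ be an embedded round disk with no $p_i$ on its boundary, and apply Lemma \ref{lem:surgery} with $U'=f^{-1}(U)$. The new critical heights are less than $s$, and $\varphi_{f_\tau}\circ\sigma_\tau=\varphi_f$ on $\{G_f>s\}$. So $f_\tau$ is again adapted to $s$. The integers $k_i$ are unchanged, and each $p_i$ is replaced by $\chi_\tau(p_i)$.

We first show that a cluster of points $p_i$, however tight, can be opened at bounded cost. The periodicity of twisting used in the proof is a local version of \cite[Lemma 5.2]{DP}.

\begin{lemma}\label{lem:expand}
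Let $f$ be adapted to $s$, and let $U\Subset\mathcal A$ be an embedded disk of center $p$ and radius $r$. Suppose that $0<r'\leq r/2$ and that the closed annulus $E=\{r'\leq|u-p|\leq r\}$ contains no $p_i$. Then there is a path of Kobayashi length at most $C_0(D)$ from $f$ to a polynomial adapted to $s$, for which the points $p_i$ in $U$ are dilated about $p$ by the factor $r/(2r')$ and the other $p_i$ are unchanged.
\end{lemma}

\begin{proof}
For $\tau\in\HH$, use the surgery given by
\[
\chi_\tau(p+u):=p+u\left(\frac{\max\{|u|,r'\}}{r}\right)^{\tau-1},\qquad|u|\leq r .
\]
Put $L:=\log(r/r')$, $m:=(2^n)!$ and $T:=2\pi m/L$. Then $\chi_{\tau+\ii T}=\chi_\tau\circ\chi_{1+\ii T}$, and $\chi_{1+\ii T}$ is an $m$-fold Dehn twist supported on $E$. We claim that $f_{\tau+\ii T}=f_\tau$.

Let $V$ be a component of $f^{-k}(U)$. The disks $V,f(V),\dots,f^{k-1}(V)$ are pairwise disjoint. On each of them, the degree of $f$ is one more than the number of critical points it contains. Hence $f^k\colon V\to U$ has degree at most $2^n$. Since $E$ contains no critical value of $f^k$, each component of $f^{-k}(E)$ covers $E$ with degree dividing $m$. On such a component, $\chi_{1+\ii T}$ therefore has a lift that is the identity on both boundary curves.

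Let $\kappa$ be equal to these lifts on $\bigcup_{k\geq1}f^{-k}(E)$ and to the identity elsewhere. It is quasiconformal, because it is the pointwise limit of the uniformly quasiconformal maps obtained by using only finitely many $k$. We have $f\circ\kappa=\chi_{1+\ii T}\circ f$ on $U'$ and $f\circ\kappa=\kappa\circ f$ elsewhere. Also, $\kappa$ is the identity on $U$. Thus
\[
S_\tau\circ\kappa=\kappa\circ S_{\tau+\ii T}.
\]
So $\sigma_\tau\circ\kappa\circ\sigma_{\tau+\ii T}^{-1}$ is a quasiconformal conjugacy from $f_{\tau+\ii T}$ to $f_\tau$. It is conformal near infinity, hence on the whole basin, which has full area. Since it has the form $z+O(1/z)$, it is the identity. This proves the claim.

It follows that $f_\tau$ is a holomorphic function of $t=e^{-L\tau/m}\in\DD\setminus\{0\}$. Its $i$-th critical height lies between $D^{-k_i}s$ and $s$. By \eqref{eq:compact}, the function extends to a holomorphic map $\DD\to\SD$. For real $t>0$, the points $p_i$ in $U$ are dilated by $t^mr/r'$. The required path is the image of the segment from $(r'/r)^{1/m}$ to $2^{-1/m}$. Its length is at most the hyperbolic distance from $0$ to $2^{-1/m}$.
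\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nondeg}]
After moving along an arbitrarily short path, we may assume that the $n$ numbers $\log h_i$ are distinct modulo $\log D$. Choose $s\in(h_1,Dh_1)$ so that $\log s$ is the midpoint of a largest gap between them. Then $f$ is adapted to $s$, and every $p_i$ is at distance at least $(D^{1/(2n)}-1)s$ from $\partial\mathcal A$. Put
\[
\eta_1:=\min\{D^{1/(2n)}-1,\ 1/(DM)\},\qquad\eta_{j+1}:=\eta_j/16 .
\]
Since $\eta_1s\leq1$, all the disks below are embedded in the cylinder. Consider the following condition.
\begin{itemize}
\item[$(*_j)$] Every $p_i$ is at distance at least $\eta_js$ from $\partial\mathcal A$, and there are $j$ selected points among the $p_i$ at mutual distance at least $\eta_js$.
\end{itemize}

Condition $(*_1)$ holds. Suppose that $(*_j)$ holds with $j<n$. If some $p_i$ is at distance at least $\eta_js/16$ from all the selected points, then $(*_{j+1})$ holds already.

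Otherwise every $p_i$ is at distance less than $\eta_js/16$ from a selected point. Some selected point $p$ then has other points this close to it. Let $p'$ be the farthest of them, and apply Lemma \ref{lem:expand} with $r'=2|p'-p|$ and $r=\eta_js/2$. The selected points do not move, and $p'$ moves to distance $\eta_js/8$ from $p$. Adding $p'$ to the selection gives $(*_{j+1})$.

We therefore reach $(*_n)$ along a path of length at most $nC_0+1$. Now fix $i$, and apply \eqref{eq:push} on the disk of radius $r=\eta_ns/2$ about $p_i$. The height of $c_i$ becomes $D^{-k_i}(\Re p_i+r\Re\tau)$, and the other heights are constant. The tangent vector at $\tau=0$ is thus $(r/\Re p_i)\,e_i$, and its Kobayashi norm is at most $2$. Since $\Re p_i<Ds$, we obtain $\|e_i\|_K\leq4D/\eta_n$.
\end{proof}

\section{Invariance of the critical web}\label{sec:web}

In this section and the next, $D\geq3$ and $F$ is a biholomorphism of $X$. Our goal here is the following.

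\begin{proposition}\label{prop:web}
We have $F^*Q\parallel Q$ at every point of $X$.
\end{proposition}

In Section \ref{sec:charts} we construct large polydisks along a wringing disk. In Section \ref{sec:limit} we determine the limits of $F^*Q$ on these polydisks, and in Section \ref{sec:pfweb} we deduce the proposition.

\subsection{Polydisks along a wringing disk}\label{sec:charts}

Call $x\in X$ \emph{typical} if the critical heights $g=(g_1,\dots,g_n)$ of $f=\pi(x)$ are linearly independent over $\mathbb Q$. Typical points are regular. They are dense, because the heights are locally the real parts of coordinates on $X^{\reg}$.

Fix a typical point $x$, and let $\gamma\colon\HH\to X^{\reg}$ be the wringing disk with $\gamma(1)=x$. The critical points are consistently marked along $\gamma$. A holomorphic function is determined by its modulus up to a constant factor, so there is $b\in\R^n$ such that, for all large $N$,
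\[
\Phi_{N,i}(\tau\cdot f)=\exp\bigl(D^N(\tau g_i+\ii b_i)\bigr).
\]
Call $t\in\R$ \emph{non-resonant} if the numbers $2\pi,\,tg_1+b_1,\dots,tg_n+b_n$ are linearly independent over $\mathbb Q$. Each rational relation holds for at most one $t$. Hence all but countably many $t$ are non-resonant.

\begin{lemma}\label{lem:charts}
Let $t$ be non-resonant, and let $\tau_k\in\HH$ tend to $\ii t$. For large $k$ there are radii $\rho_k\to1$ and local biholomorphisms $\phi_k\colon(\rho_k\DD)^n\to X^{\reg}$, with $\phi_k(0)=\gamma(\tau_k)$, that have the following properties.
\begin{enumerate}
\item At the origin, $\phi_k^*\omega_i=2(\Re\tau_k)\,g_i\,dz_i$.
\item Locally uniformly on $\DD^n$,
\[
\|v\|_{\DD^n}=\|d\phi_k(v)\|_h\leq\|d\phi_k(v)\|_K\leq(1+o(1))\|v\|_{\DD^n}.
\]
\item Fix $z\in\DD^n$ and $C>0$. For large $k$, every piecewise smooth path in $X$ that starts at $\phi_k(z)$ and has Kobayashi length at most $C$ ends in $\phi_k(\overline{B(z,C)})$.
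\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau_k=\varepsilon_k+\ii t_k$, and set
\[
w_{k,i}(z):=\varepsilon_kg_i\,\frac{1+z_i}{1-z_i}+\ii(t_kg_i+b_i).
\]
Fix $\rho<1$. On $(\rho\DD)^n$ the ratios $\Re w_{k,i}/\Re w_{k,j}$ are bounded independently of $k$. So there is $N$ such that, for all $k$, the map $z\mapsto(\exp(D^Nw_{k,i}(z)))_i$ sends $(\rho\DD)^n$ into $\mathcal W(N)$.

Put $\theta_i:=tg_i+b_i$. For $i\neq j$ and $0\leq l<N$ we have, uniformly on $(\rho\DD)^n$,
\[
\exp\bigl(D^N(D^lw_{k,i}-w_{k,j})\bigr)\longrightarrow\exp\bigl(\ii D^N(D^l\theta_i-\theta_j)\bigr)\neq1 .
\]
For large $k$ the map therefore takes its values in $\mathcal W^\circ(N)$. By Corollary \ref{cor:cover}, it lifts to a family of regular marked polynomials that equals $\tau_k\cdot f$ at the origin. Lifting this family to $X$ gives $\phi_k$ on $(\rho\DD)^n$. We now let $\rho=\rho_k$ tend to $1$ sufficiently slowly.

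The critical heights of $\phi_k(z)$ are $\Re w_{k,i}(z)$, so $\phi_k^*\omega_i=dw_{k,i}$. This gives (1) and the equality in (2). The first inequality in (2) is Proposition \ref{prop:schwarz}. The second holds because $\phi_k$ is holomorphic on $(\rho_k\DD)^n$.

For (3), take $k$ so large that $\overline{B(z,C)}\subset(\rho_k\DD)^n$, and lift the path through $\phi_k$ starting at $z$. By (2), every partial lift has length at most $C$. It therefore has a limit in the compact set $\overline{B(z,C)}$ and can be continued. So the whole path lifts.
\end{proof}

\subsection{The limiting web}\label{sec:limit}

\begin{lemma}\label{lem:limit}
In the situation of Lemma \ref{lem:charts}, suppose that $H(F(\gamma(\tau_k)))$ is bounded. Put $\psi_k:=F\circ\phi_k$ and $P_k:=P(\psi_k(0))$. Then, along a subsequence, the value of $\psi_k^*Q/P_k$ at the origin converges to a non-zero multiple of $dz_1\cdots dz_n$.
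\end{lemma}

\begin{proof}
\emph{Step 1: passing to a limit.}
Let $A_k(z)$ be the matrix with entries
\[
A_{k,ij}(z):=\frac{\omega_{c_i}\bigl(d\psi_k(\partial/\partial z_j)\bigr)}{G(c_i)\,\lambda(z_j)},
\]
where $c_1,\dots,c_n$ are the critical points of $\pi(\psi_k(z))$ and $G(c_i)$ are their heights. It is defined up to the order of its rows. Since $F$ preserves the Kobayashi norm, Proposition \ref{prop:schwarz} and Lemma \ref{lem:charts}(2) give
\begin{equation}\label{eq:lip}
\|d\psi_k(v)\|_h\leq(1+o(1))\|v\|_{\DD^n}.
\end{equation}
In particular, $|A_{k,ij}|\leq1+o(1)$. Set
\[
Q_k:=\frac{\psi_k^*Q}{P_k},\qquad u_k:=\log\frac{P\circ\psi_k}{P_k},\qquad J_k:=(\det A_k)^2\,e^{2u_k}\prod_j\lambda(z_j)^2 .
\]
The function $J_k$ equals $P_k^{-2}\det\bigl(\omega_{c_i}(d\psi_k(\partial/\partial z_j))\bigr)^2$. This expression is symmetric in the critical points, so $J_k$ is holomorphic.

By \eqref{eq:lip}, the functions $u_k$ are locally equi-Lipschitz, and $u_k(0)=0$. Hence $Q_k$ and $J_k$ are locally uniformly bounded. The functions $H\circ\psi_k$ are positive, pluriharmonic and bounded at the origin. After passing to a subsequence, we have locally uniform limits on $\DD^n$:
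\[
Q_k\to Q_\infty,\qquad J_k\to J,\qquad u_k\to u,\qquad H\circ\psi_k\to H_\infty .
\]
Here $Q_\infty$ and $J$ are holomorphic, $u$ is $n$-Lipschitz, and $H_\infty\geq0$ is pluriharmonic. Moreover,
\begin{equation}\label{eq:Qbound}
|Q_\infty(z;v)|\leq e^{u(z)}\|v\|_{\DD^n}^n,
\end{equation}
and $|\det A_k|^2$ converges to $\delta:=|J|e^{-2u}\prod_j\lambda(z_j)^{-2}$.

\emph{Step 2: a lower bound for $\delta$.}
Let $M:=2H_\infty(0)+1$, and let $C$ be given by Proposition \ref{prop:nondeg}. We claim that there is $a_1>0$ such that
\begin{equation}\label{eq:mass}
\int_{B(z,C+1)}\delta\,d\mathrm{vol}\geq a_1\qquad\text{whenever }H_\infty(z)<M,
\end{equation}
where $d\mathrm{vol}$ is the product of the hyperbolic area forms.

For large $k$ we have $h_1(\psi_k(z))<M$. Lift the path of Proposition \ref{prop:nondeg} to $X$, starting at $\psi_k(z)$, and apply $F^{-1}$ to it. By Lemma \ref{lem:charts}(3), there is $z_k\in\overline{B(z,C)}$ such that $\psi_k(z_k)$ is regular and $\|e_i\|_K\leq C$ there. By Lemma \ref{lem:charts}(2), the vectors $d\psi_k^{-1}(e_i)$ at $z_k$ have norm at most $C$. Their coordinates in the unit frame $\lambda(z_j)^{-1}\partial/\partial z_j$ are the columns of $A_k(z_k)^{-1}$. Hence $|\det A_k(z_k)|\geq1/(n!\,C^n)$.

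In the limit, $\delta(z^*)\geq(n!\,C^n)^{-2}$ at some point $z^*\in\overline{B(z,C)}$. On $B(z^*,1)$, the functions $u$ and $\log\lambda(z_j)$ have oscillation bounded in terms of $n$. This ball contains a Euclidean polydisk centered at $z^*$ with radii comparable to $1-|z_j^*|$. The sub-mean value inequality for $|J|$ on that polydisk gives \eqref{eq:mass}.

\emph{Step 3: the means of $u$ tend to $-\infty$.}
Write $z=(\zeta,z')\in\DD\times\DD^{n-1}$, and fix $z'$. Outside a discrete set of values of $\zeta$, the critical points locally move holomorphically. For holomorphic $w$ we have $\Delta\log\Re w=-|w'|^2/(\Re w)^2$. Therefore
\[
-\Delta_\zeta u_k=\lambda(\zeta)^2\sum_i|A_{k,i1}|^2 .
\]
Both $u_k$ and the right-hand side are continuous, so this holds across the discrete set in the sense of distributions. By Hadamard's inequality, $|\det A_k|^2\leq(n+o(1))^{n-1}\sum_i|A_{k,i1}|^2$. In the limit we obtain
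\[
-\Delta_\zeta u\geq n^{1-n}\lambda(\zeta)^2\,\delta .
\]

Let $V:=B(0,C+1)\subset\DD^{n-1}$ and $\bar u(\zeta):=\int_Vu(\zeta,z')\,d\mathrm{vol}(z')$. Then $\nu:=-\Delta\bar u$ is a positive measure on $\DD$. By \eqref{eq:mass}, there is $a_2>0$ such that
\[
\nu(B(\zeta,C+1))\geq a_2\qquad\text{for all }\zeta\in Y:=\{\zeta:\ H_\infty(\zeta,0)<M\}.
\]
By the mean value property of $H_\infty(\cdot,0)\geq0$, the set $Y$ contains at least half of every circle $|\zeta|=r$. Thus $\int_Y(1-|\zeta|)\,d\mathrm{vol}=\infty$. The function $1-|\zeta|$ varies by a bounded factor on hyperbolic disks of radius $C+1$. So Fubini's theorem gives, for some $a_3>0$,
\[
\int_\DD(1-|\zeta|)\,d\nu\ \geq\ a_3\int_Y(1-|\zeta|)\,\nu(B(\zeta,C+1))\,d\mathrm{vol}(\zeta)=\infty .
\]
By Jensen's formula, the mean of $\bar u$ over $|\zeta|=r$ tends to $-\infty$ as $r\to1$.

\emph{Step 4: conclusion.}
Let $v$ be a constant vector with $v_1=0$. Its norm is bounded on $\DD\times V$, so \eqref{eq:Qbound} gives
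\[
\int_V\log|Q_\infty(\zeta,z';v)|\,d\mathrm{vol}(z')\leq\bar u(\zeta)+\mathrm{const}.
\]
Suppose that $Q_\infty(\,\cdot\,;v)$ is not identically zero. Then the left-hand side is subharmonic in $\zeta$ and not identically $-\infty$. Its circle means are finite and non-decreasing, which contradicts Step 3.

So $Q_\infty$ vanishes on the hyperplane $v_1=0$. The same argument applies to each coordinate. Since $Q_\infty(0;v)$ is homogeneous of degree $n$ in $v$, it is a multiple of $v_1\cdots v_n$.

Finally, let $\xi$ be the wring vector at $\psi_k(0)$, and let $v^{(k)}:=d\psi_k^{-1}(\xi)$. By \eqref{eq:xi} and Lemma \ref{lem:charts}(2), we have $Q_k(0;v^{(k)})=1$ and $\|v^{(k)}\|_{\DD^n}\leq1$. Hence the multiple is not zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:web}}\label{sec:pfweb}

\begin{proof}
Let $x$ be typical, with wringing disk $\gamma$. Along $\gamma$, write
\[
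F^*Q=\sum_{|\alpha|=n}q_\alpha(\tau)\,\omega_1^{\alpha_1}\cdots\omega_n^{\alpha_n}.
\]
The coefficients $q_\alpha$ are holomorphic on $\HH$. Let $\mathbf 1:=(1,\dots,1)$.

The function $H\circ F\circ\gamma$ is positive and harmonic. By Fatou's theorem, it has a finite non-tangential limit at $\ii t$ for almost every $t$. Fix such a $t$ that is also non-resonant. By Lemmas \ref{lem:limit} and \ref{lem:charts}(1), every sequence tending non-tangentially to $\ii t$ has a subsequence along which $q_{\mathbf 1}\neq0$ and $q_\alpha/q_{\mathbf 1}\to0$ for all $\alpha\neq\mathbf 1$.

Thus, for $\alpha\neq\mathbf 1$, the quotient $q_\alpha/q_{\mathbf 1}$ is a meromorphic function with non-tangential limit $0$ almost everywhere. By the Lusin--Privalov theorem it vanishes identically. So $F^*Q\parallel Q$ at $x$. Typical points are dense, and neither tensor is zero at any point. The proposition follows by continuity.
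\end{proof}

\section{Automorphisms of the universal cover}\label{sec:aut}

In Section \ref{sec:mobius} we show that $F$ acts on the logarithmic B\"ottcher coordinates of the critical values by a single M\"obius transformation. In Section \ref{sec:descent} we detect external angles through tangencies of the web. Section \ref{sec:pfmain} completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:new}.

\subsection{Reduction to a M\"obius transformation}\label{sec:mobius}

Let $\widehat X\subset X\times\C$ be the set of pairs $(x,c)$ with $c$ a critical point of $\pi(x)$. The equation $f'(c)=0$ can be solved for the linear coefficient of $f$, so $\widehat X$ is a manifold. The projection $\widehat X\to X$ is proper, finite and open. For an open set $U\subset X$, we denote by $\widehat U$ and $\widehat U^{\reg}$ the parts of $\widehat X$ above $U$ and above $U\cap X^{\reg}$. A point of $X$ is \emph{unicritical} if it lies above a polynomial $z^D+a$.

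\begin{lemma}\label{lem:uni}
If $y$ is unicritical, then $\widehat U^{\reg}$ is connected for every connected open set $U\ni y$. If $y$ is not unicritical, then $\widehat U^{\reg}$ is disconnected for all sufficiently small open sets $U\ni y$.
\end{lemma}

\begin{proof}
The set $\widehat U^{\reg}$ is the complement of a nowhere dense analytic subset of the manifold $\widehat U$. So it suffices to consider $\widehat U$. If $U$ is connected, each component of $\widehat U$ maps onto $U$. A unicritical point has only one preimage, which proves the first statement. The second holds because distinct critical points stay apart under small perturbations.
\end{proof}

By Proposition \ref{prop:web} and unique factorization, $F^*$ matches the lines spanned by the critical covectors at $F(x)$ with those at $x$, with multiplicities. By Lemma \ref{lem:indep}(2), $F$ preserves $X^{\reg}$. It therefore induces a homeomorphism
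\[
\widehat F\colon\widehat X^{\reg}\to\widehat X^{\reg},\qquad(x,c)\mapsto(F(x),\tilde c),
\]
where $\tilde c$ is determined by the condition $F^*\omega_{\tilde c}\parallel\omega_c$. By Lemma \ref{lem:uni}, $F$ preserves the set of unicritical points.

Fix a unicritical point $y$ and a small connected neighborhood $U$ of it. The function
\[
W(x,c):=\log\varphi_f(f(c)),\qquad f=\pi(x),
\]
has a holomorphic branch on $\widehat U$ whose image has diameter less than $1$. It satisfies $dW=D\omega_c$ and $\Re W=DG_f(c)$. Let $\widetilde W$ be such a branch above $F(U)$.

\begin{lemma}\label{lem:mobius}
There is $\Psi\in\operatorname{Aut}(\HH)$ such that $\widetilde W\circ\widehat F=\Psi\circ W$ on $\widehat U^{\reg}$.
\end{lemma}

\begin{proof}
Let $\xi$ be the wring vector at $x\in X^{\reg}$. By Proposition \ref{prop:schwarz} and \eqref{eq:xi},
\[
\frac{|F^*\omega_{\tilde c}(\xi)|}{G(\tilde c)}\leq\|dF(\xi)\|_K=\|\xi\|_K\leq1=\frac{|\omega_c(\xi)|}{G(c)} .
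\]
The two covectors are proportional, so $|F^*\omega_{\tilde c}|/G(\tilde c)\leq|\omega_c|/G(c)$ on all vectors. The same argument for $F^{-1}$ gives equality.

Since $d(\widetilde W\circ\widehat F)\parallel dW$, the function $\widetilde W\circ\widehat F$ is locally a holomorphic function of $W$. By the equality just proved, this function preserves the metric of $\HH$. So it is the restriction of an automorphism of $\HH$. This automorphism is locally constant on $\widehat U^{\reg}$, which is connected.
\end{proof}

\subsection{Detecting external angles}\label{sec:descent}

\begin{definition}
A marked polynomial is \emph{balanced of height $h$} if all its critical heights equal $h$ and the $n$ numbers $\Phi_{1,l}$ are distinct. Let $f_0$ be such a polynomial, and let $\vartheta\in\R$. A \emph{descent of $c_i$ to the angle $\vartheta$} is a path $(f_t)_{0\leq t\leq1}$ of marked polynomials in $\SD$ with the following property. For $t<1$ we have $f_t\in\SD^\times(1)$ and
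\[
\Phi_{1,i}(f_t)=\exp\bigl((1-t)W_i+t(h+\ii\vartheta)\bigr),\qquad\Phi_{1,l}(f_t)=\Phi_{1,l}(f_0)\quad(l\neq i),
\]
where $W_i$ is a logarithm of $\Phi_{1,i}(f_0)$.
\end{definition}

Along a descent, the $i$-th critical value moves down from height $Dh$ to the height $h$ of the other critical points.

\begin{lemma}\label{lem:descent}
Let $f_0$ be balanced.
\begin{enumerate}
\item A descent exists for every choice of $i$, $W_i$ and $\vartheta$. The polynomials $f_t$ are regular for $t<1$.
\item For every descent and every $j\neq i$, we have $\omega_i\parallel\omega_j$ at $f_1$ if and only if $\vartheta\in\Theta_{f_0}(c_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<t<1$, the prescribed value of $\log|\Phi_{1,i}|$ lies strictly between $h$ and $Dh$. So the prescribed path lies in $\mathcal W^\circ(1)$ for $t<1$, and it lifts by Corollary \ref{cor:cover}. As $t\to1$, the point $\Phi_2(f_t)=(\Phi_{1,l}(f_t)^D)_l$ converges in $\mathcal W(2)$. By Proposition \ref{prop:Phi}, $f_t$ stays in a compact subset of $\SD^\times(2)$ and has a finite limit set. This set is connected, so $f_t$ converges. This proves (1).

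For (2), note that $h_1(f_t)=h$ for all $t$, and that the critical points of $f_t$ are distinct. The map
\[
r(t,\rho,\theta):=\varphi_{f_t}^{-1}(e^{\rho+\ii\theta})
\]
is continuous for $\rho>h$, and it satisfies $f_t(r(t,\rho,\theta))=r(t,D\rho,D\theta)$. Its cluster set at a point with $\rho=h$ is connected, and by this identity it is finite. Hence $r$ extends continuously to $\rho\geq h$. In particular, $f_1(c_i)=r(1,h,\vartheta)$.

We claim that $\Theta_{f_t}(c_j)=\{\theta:\ r(t,h,\theta)=c_j(f_t)\}$ does not depend on $t$. By \eqref{eq:angle}, this set consists of two out of $D$ fixed cosets of $2\pi\Z$. For each pair of cosets, the set of $t$ at which that pair occurs is closed. These finitely many closed sets partition $[0,1]$, which proves the claim.

Thus $f_1(c_i)=c_j$ if and only if $\vartheta\in\Theta_{f_0}(c_j)$. At $f_1$, the critical points $c_l$ with $l\neq i$ have maximal height, so they are free. The point $c_i$ is free unless $f_1(c_i)$ is one of them. Statement (2) now follows from Lemma \ref{lem:indep}(1).
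\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ and $\Psi$ be as in Lemma \ref{lem:mobius}. Let $Z\subset U$ be the set of points above balanced polynomials. It is non-empty because $\Phi_1$ is open. Near a point of $Z$, the functions $W_l:=W(\cdot,c_l)$ are coordinates, and $Z$ is given by $\Re W_1=\dots=\Re W_n$. So a holomorphic map on $X$ is determined by its values on $Z$.

Fix $x\in Z$, of height $h$, and put $f=\pi(x)$ and $\tilde f=\pi(F(x))$. Fix $j$ and choose $i\neq j$, which is possible because $n\geq2$. For $\vartheta\in\R$, take the descent of $c_i$ to the angle $\vartheta$ with logarithm $W_i(x)$. Lift it to a path $x_t$ in $X$ that starts at $x$.

For $t<1$, mark the critical points of $F(x_t)$ by means of $\widehat F$. This marking extends continuously to $t=1$, because the limit set of each marked critical point is connected and finite. The relations $F^*\omega_{\tilde c_l}\parallel\omega_{c_l}$ hold at $t=1$ by continuity. So Lemma \ref{lem:descent} gives
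\begin{equation}\label{eq:test}
\omega_{\tilde c_i}\parallel\omega_{\tilde c_j}\text{ at }F(x_1)\quad\Longleftrightarrow\quad\vartheta\in\Theta_f(c_j).
\end{equation}
For $t<1$, the functions $W_l$ and $\widetilde W_l$ continue analytically along the two paths as primitives of $D\omega_{c_l}$ and $D\omega_{\tilde c_l}$. Their real parts remain $D$ times the critical heights, and the identities $\widetilde W_l=\Psi(W_l)$ persist.

We first show that $\Psi$ fixes $\infty$. If it does not, then $\Psi(W)=\ii b+a/(W-\ii\beta)$ with $a>0$ and $b,\beta\in\R$. Let $\vartheta\in\Theta_f(c_j)$. By \eqref{eq:test} and Lemma \ref{lem:indep}(1),
\[
\frac{ah}{h^2+(\vartheta-\beta)^2}=\Re\Psi(h+\ii\vartheta)\ \in\ D^{\Z}\cdot\Re\Psi(W_j(x)).
\]
This also holds with $\vartheta$ replaced by $\vartheta+2\pi m$, for every $m\in\Z$. But as $m\to\infty$, the ratio of consecutive left-hand sides tends to $1$ without being equal to $1$. This is a contradiction. Hence
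\[
\Psi(W)=aW+\ii b,\qquad a>0,\quad b\in\R .
\]

It follows that all critical heights of $\tilde f$ equal $ah$. The numbers $\widetilde W_l(F(x))$ are distinct and lie within distance $1$ of each other, so $\tilde f$ is balanced. The heights along $F(x_t)$ are $a$ times those along $x_t$, so $\pi(F(x_t))\in\SD^\times(1)$ for $t<1$. Thus $\pi(F(x_t))$ is a descent of $\tilde c_i$ to the angle $a\vartheta+b$. Applying Lemma \ref{lem:descent} to it and comparing with \eqref{eq:test}, we get
\[
\Theta_{\tilde f}(\tilde c_j)=a\,\Theta_f(c_j)+b .
\]
Both $\Theta_{\tilde f}(\tilde c_j)$ and $\Theta_f(c_j)$ have density $1/\pi$ in $\R$. Hence $a=1$. For $\vartheta\in\Theta_f(c_j)$, equation \eqref{eq:angle} now gives
\[
D(\vartheta+b)\equiv\Im\widetilde W_j=\Im W_j+b\equiv D\vartheta+b\pmod{2\pi}.
\]
So $\zeta:=e^{\ii b}$ satisfies $\zeta^{D-1}=1$. This number depends only on $\Psi$.

The polynomial $R_\zeta f$ has critical points $\zeta c_j$ of height $h$, with angle sets $\Theta_f(c_j)+b$. Since $j$ was arbitrary, Proposition \ref{prop:portrait} gives $\tilde f=R_\zeta f$. Thus $\pi\circ F=R_\zeta\circ\pi$ on $Z$, and therefore on $X$. The last statement of the theorem follows because a holomorphic self-covering of $\SD$ lifts to a biholomorphism of $X$.
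\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:new}]
By Theorem \ref{thm:main}, the non-constant function $H$ is invariant under $\operatorname{Aut}(X)$. So $X$ is not homogeneous. Also, every complex manifold covered by $X$ carries the non-constant negative pluriharmonic function $-H$. This is impossible on a compact manifold. It is also impossible on a quasi-projective manifold, since $-H$ would extend as a plurisubharmonic function to a smooth compactification. Finally, the Teichm\"uller space of a surface of finite type covers a moduli space of curves with level structure, which is a quasi-projective manifold.
\end{proof}

\section{The K\"ahler--Einstein metric}\label{sec:KE}

We construct the metric in Section \ref{sec:exist}. In Section \ref{sec:iso} we show that $X$ is not a product, and deduce Theorem \ref{thm:local} from Theorem \ref{thm:main}.

\subsection{Existence and completeness}\label{sec:exist}

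\begin{proof}[Proof of Proposition \ref{prop:KE}]
We first enlarge the height norm to a norm. Let $a_1,\dots,a_n$ be the coefficients of $f$. The map $\varphi_f^{-1}(z)=z+O(1/z)$ is univalent on $|z|>e^{h_1}$, so all fixed points of $f$ lie in $|z|\leq2e^{h_1}$. Hence $|a_j|=O(e^{DH})$. Choose a holomorphic function $\Lambda$ on $X$ with $\Re\Lambda=H$. For a small constant $\varepsilon>0$, the functions
\[
\beta_0:=\varepsilon e^{-D\Lambda},\qquad\beta_j:=a_j\beta_0\quad(1\leq j\leq n)
\]
define an immersion $X\to\DD^{n+1}$. Deck transformations multiply them by constants of modulus one. Therefore
\[
\|v\|_+:=\max\Bigl\{\|v\|_h,\ \max_j\lambda(\beta_j)|d\beta_j(v)|\Bigr\}
\]
is a continuous norm on $T\SD$. It is complete by \eqref{eq:compact}, because $\log h_1$ and $\log h_n$ are $1$-Lipschitz. By Proposition \ref{prop:schwarz} and the ordinary Schwarz lemma, $\|\cdot\|_+\leq\|\cdot\|_K$. So $\SD$ is complete Kobayashi hyperbolic.

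The function $H+1/h_n$ is a continuous exhaustion of $\SD$. It is plurisubharmonic off the discriminant locus, and hence everywhere. So $\SD$ is pseudoconvex, as first shown by DeMarco \cite{DeM}. Exhaust it by smoothly bounded strongly pseudoconvex domains $\Omega_1\Subset\Omega_2\Subset\cdots$.

By Cheng--Yau \cite{CY}, each $\Omega_k$ carries a complete K\"ahler metric $\mathbf g_{(k)}$ with $\operatorname{Ric}(\mathbf g_{(k)})=-\mathbf g_{(k)}$. This metric is uniformly equivalent to $-\ii\partial\bar\partial\log(-\varrho_k)$, where $\varrho_k$ is a strictly plurisubharmonic defining function. In particular, it blows up in all directions at $\partial\Omega_k$. The volume forms decrease with $k$, by the maximum principle.

We claim that $\|\cdot\|_+\leq C_1\|\cdot\|_{\mathbf g_{(k)}}$, with $C_1$ independent of $k$. Let $w$ be a locally defined holomorphic map to $\HH$ or $\DD$, and let $e(w)$ be the squared norm of $dw$ for $\mathbf g_{(k)}$ and the hyperbolic metric. The Chern--Lu inequality \cite{Lu} gives universal constants $A,A'>0$ such that
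\[
\Delta_{\mathbf g_{(k)}}\log e(w)\geq A'\bigl(e(w)-A\bigr)\qquad\text{where }e(w)>0 .
\]
So $\log^+(e(w)/A)$ is subharmonic for $\mathbf g_{(k)}$. Let $e$ be the supremum of $\|v\|_+^2$ over $\mathbf g_{(k)}$-unit vectors, and put $s:=\log^+(e/A)$. Then $s$ is continuous and has compact support in $\Omega_k$. Off the discriminant locus, $s$ is locally a maximum of finitely many functions $\log^+(e(w)/A)$, so it is subharmonic there. Apply the maximum principle to $s+\eta\log|\operatorname{disc}(f')|$ and let $\eta\downarrow0$. This gives $s=0$ and proves the claim.

On each compact set, the metrics $\mathbf g_{(k)}$ are thus bounded below, and their determinants are bounded above. So they are uniformly equivalent to the Euclidean metric there. The logarithms of their determinants are locally uniformly bounded potentials, and they all solve the same complex Monge--Amp\`ere equation. By the Evans--Krylov and Schauder estimates, a subsequence converges smoothly on compact sets. The limit is a K\"ahler metric $\mathbf g_D$ with $\operatorname{Ric}(\mathbf g_D)=-\mathbf g_D$. It dominates a multiple of $\|\cdot\|_+$, so it is complete.

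Finally, two complete K\"ahler metrics that satisfy this equation have the same volume form, by Yau's Schwarz lemma \cite{CY,MY}. They therefore coincide.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:iso}

\begin{proposition}\label{prop:irred}
Let $D\geq3$. Then $X$ is not biholomorphic to a product of two complex manifolds of positive dimension.
\end{proposition}

\begin{proof}
Suppose that $X=X_1\times X_2$, and let $\Pi$ be the projection of $TX$ onto $TX_1$. It is holomorphic. At each point it is the derivative of a holomorphic retraction, so $\|\Pi v\|_K\leq\|v\|_K$.

Let $\gamma$ be the wringing disk of a typical point. Let $\Pi_{ij}(\tau)$ be the entries of $\Pi$ at $\gamma(\tau)$, in the frame dual to $\omega_1,\dots,\omega_n$. Take $t$, $\tau_k$ and $\phi_k$ as in Lemma \ref{lem:charts}. By part (2) of that lemma, the entries of $\phi_k^*\Pi$ in the frame $\partial/\partial z_j$ satisfy
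\[
|(\phi_k^*\Pi)_{ij}(z)|\leq(1+o(1))\,\lambda(z_j)/\lambda(z_i).
\]
Let $i\neq j$. Every subsequential limit of this entry is holomorphic on $\DD^n$ and tends to $0$ as $|z_i|\to1$. By the maximum principle, the limit is zero. So Lemma \ref{lem:charts}(1) gives $\Pi_{ij}(\tau_k)\to0$, and the Lusin--Privalov theorem gives $\Pi_{ij}\equiv0$.

By density of typical points, $\omega_c\circ\Pi=\epsilon(x,c)\,\omega_c$ on $\widehat X^{\reg}$, where $\epsilon$ is continuous with values in $\{0,1\}$. By Lemma \ref{lem:uni} with $U=X$, the function $\epsilon$ is constant. So $\Pi$ is zero or the identity, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The metric $\mathbf g_D$ is real analytic by elliptic regularity, and $X$ is complete and simply connected. So every isometry between connected open subsets of $X$ extends to an isometry $F$ of $X$ \cite[Corollary VI.6.4]{KN}. We show that $F$ is holomorphic or antiholomorphic, by a classical argument of Lichnerowicz.

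Let $I$ be the complex structure of $X$, and let $I':=F^*I$. Since $I'$ is parallel, it commutes with all curvature operators $R(v,w)$. The Ricci form is a non-zero multiple of the K\"ahler form, so $I$ is a multiple of $\sum_aR(v_a,Iv_a)$, where $(v_a)$ is an orthonormal frame. Thus $I'$ commutes with $I$, and $II'$ is a parallel orthogonal involution. Its two eigenbundles are parallel and $I$-invariant. If both were non-zero, the de Rham theorem for K\"ahler manifolds \cite[Section IX.8]{KN} would split $X$ as a holomorphic product. This is excluded by Proposition \ref{prop:irred}. Hence $I'=\pm I$.

After composing with a lift of $f\mapsto\bar f$ if necessary, $F$ is holomorphic, and Theorem \ref{thm:main} applies. So an isometry between connected open subsets of $\SD$ agrees near each point with a map $f\mapsto R_\zeta f$ or $f\mapsto R_\zeta\bar f$. Two distinct maps of this form do not agree on any open set. By connectedness, the isometry agrees with one of them everywhere.
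\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahl} L.~Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. 43 (1938).

\bibitem{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960).

\bibitem{BDK} P.~Blanchard, R.~Devaney and L.~Keen, \emph{The dynamics of complex polynomials and automorphisms of the shift}, Invent. Math. 104 (1991).

\bibitem{BH1} B.~Branner and J.~Hubbard, \emph{The iteration of cubic polynomials, I}, Acta Math. 160 (1988).

\bibitem{BH2} B.~Branner and J.~Hubbard, \emph{The iteration of cubic polynomials, II}, Acta Math. 169 (1992).

\bibitem{Cal} D.~Calegari, \emph{Sausages and butcher paper}, arXiv:2105.11265.

\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).

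\bibitem{CL} E.~Collingwood and A.~Lohwater, \emph{The theory of cluster sets}, Cambridge Univ. Press, 1966.

\bibitem{DeM} L.~DeMarco, \emph{Dynamics of rational maps: a current on the bifurcation locus}, Math. Res. Lett. 8 (2001).

\bibitem{DP} L.~DeMarco and K.~Pilgrim, \emph{Critical heights on the moduli space of polynomials}, Adv. Math. 226 (2011).

\bibitem{DH} A.~Douady and J.~Hubbard, \emph{It\'eration des polyn\^omes quadratiques complexes}, C. R. Acad. Sci. Paris 294 (1982).

\bibitem{EK} C.~Earle and I.~Kra, \emph{On isometries between Teichm\"uller spaces}, Duke Math. J. 41 (1974).

\bibitem{FW} B.~Farb and S.~Weinberger, \emph{The intrinsic asymmetry and inhomogeneity of Teichm\"uller space}, Duke Math. J. 155 (2010).

\bibitem{Gol} L.~Goldberg, \emph{On the multiplier of a repelling fixed point}, Invent. Math. 118 (1994).

\bibitem{HN0} Y.~M.~He and H.~Nie, \emph{A Riemannian metric on polynomial hyperbolic components}, arXiv:2003.00548.

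\bibitem{HN} Y.~M.~He and H.~Nie, \emph{On a metric view of the polynomial shift locus}, arXiv:2311.11399.

\bibitem{Kiwi} J.~Kiwi, \emph{Combinatorial continuity in complex polynomial dynamics}, Proc. London Math. Soc. 91 (2005); see also arXiv:math/9710212.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry, I and II}, Interscience, 1963 and 1969.

\bibitem{Lu} Y.-C.~Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. 2 (1968).

\bibitem{Luo} Y.~Luo, \emph{On the inhomogeneity of the Mandelbrot set}, arXiv:1808.10408.

\bibitem{MW} H.~Masur and M.~Wolf, \emph{The Weil--Petersson isometry group}, Geom. Dedicata 93 (2002).

\bibitem{McM} C.~McMullen, \emph{Thermodynamics, dimension and the Weil--Petersson metric}, Invent. Math. 173 (2008).

\bibitem{MS} C.~McMullen and D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics, III}, Adv. Math. 135 (1998).

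\bibitem{MY} N.~Mok and S.-T.~Yau, \emph{Completeness of the K\"ahler--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. 39 (1983).

\bibitem{Pin} S.~Pinchuk, \emph{The scaling method and holomorphic mappings}, Proc. Sympos. Pure Math. 52 (1991).

\bibitem{RS} R.~Remmert and K.~Stein, \emph{Eigentliche holomorphe Abbildungen}, Math. Z. 73 (1960).

\bibitem{Roy} H.~Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, Ann. of Math. Studies 66 (1971).

\end{thebibliography}

\end{document}
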